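# Sharp convergence rates for the variational scheme of polyconvex elastodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miroshnikov and Tzavaras proved that, before shocks form, the variational scheme of Demoulini, Stuart and Tzavaras has squared error $O(h)$ for a restricted class of polyconvex energies. We prove the bound $O(h^2)$ for a much larger class, with stability under arbitrary finite-energy perturbations of the data. This rate is exact for every nonstationary smooth solution. We also determine the sharp rates for less regular solutions, and prove an error estimate for the finite element version of the scheme with no CFL condition. For smooth data we remove all growth conditions. This covers energies that blow up as $\det F\to0$, and the discrete deformations are then injective and orientation preserving.

## 1. The scheme and previous results

Let $\mathbb T=\mathbb R^3/\mathbb Z^3$. Integrals without a domain are over $\mathbb T$. We write $\|\cdot\|_s$ for the $H^s(\mathbb T)$ norm, so that $\|\cdot\|_0$ is the $L^2$ norm, and $\|\cdot\|_\infty$ for the supremum norm. A repeated index $\alpha$ is summed over $1,2,3$.

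Consider $y_{tt}=\operatorname{div}DW(\nabla y)$ with $W=G\circ\Phi$, where $\Phi(F)=(F,\operatorname{cof}F,\det F)$ and $G$ is a convex function of $\Xi=(F,Z,w)\in\mathbb R^{19}$. Let $B_\alpha(F)$ be the $19\times3$ matrix with entries $\partial\Phi^A/\partial F_{i\alpha}$. The Piola identity states that
$$\partial_\alpha B_\alpha(F)=0\quad\text{if $F$ is curl-free.}\tag{1}$$
By mollification it holds in distributions for $F\in L^2$. Following [Q, DST1], elastodynamics is the case $v=y_t$, $\Xi=\Phi(\nabla y)$ of the following system for $\Theta=(v,\Xi)$:
$$\partial_tv=\partial_\alpha\big(B_\alpha(F)^TDG(\Xi)\big),\qquad \partial_t\Xi=\partial_\alpha\big(B_\alpha(F)v\big).\tag{2}$$
Its entropy and relative entropy are
$$\eta(\Theta)=\tfrac12|v|^2+G(\Xi),\qquad \eta(\Theta|U)=\eta(\Theta)-\eta(U)-D\eta(U)\cdot(\Theta-U).$$

**The scheme** [DST1]. Call $\Theta\in L^2\times L^1$ *admissible* if $\int\eta(\Theta)<\infty$ and $F\in L^4$ is curl-free. Fix a time step $h\in(0,1]$ and admissible data $\Theta^0$. The iterate $\Theta^j$ minimizes
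$$J(v,\Xi)=\int\tfrac12|v-v^{j-1}|^2+G(\Xi)\quad\text{subject to}\quad \Xi=\Xi^{j-1}+h\,\partial_\alpha\big(B_\alpha(F^{j-1})v\big)\tag{3}$$
over $(v,\Xi)\in\mathcal V\times L^1$. The constraint is understood in distributions, and $\mathcal V=L^2$ unless stated otherwise.

Let $\Theta^h(t)$ be the piecewise linear interpolant with $\Theta^h(jh)=\Theta^j$. Given a solution $\bar\Theta$ of (2) on $[0,T]$, put
$$\mathcal H(t)=\int\eta\big(\Theta^h(t)\,|\,\bar\Theta(t)\big).$$

**The best previous estimate.** Miroshnikov and Tzavaras [MT] work under hypotheses (H1)–(H5). These require $G=H(F)+R(\Xi)\in C^3$ with $D^2H\asymp|F|^{p-2}I$ for some $p\ge6$, and $D^2R\asymp I$. They also require bounds on the third derivatives, and
$$1+G\asymp 1+|F|^p+|Z|^2+|w|^2,\qquad |G_F|^{\frac p{p-1}}+|G_Z|^{\frac p{p-2}}+|G_w|^{\frac p{p-3}}\le C(1+G).$$
For smooth $\bar\Theta$, their Main Theorem states that $\mathcal H$ is comparable to
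$$\mathcal E=\int(1+|F^h|^{p-2}+|\bar F|^{p-2})|F^h-\bar F|^2+|\Theta^h-\bar\Theta|^2,$$
and that
$$\mathcal E(t)\le C(\mathcal E(0)+h).\tag{4}$$
This is convergence of order $1/2$ in $L^2$. To my knowledge it is the best rate known for (3). Remark 2 of [MT] points out that the method is limited to quadratic growth in $\operatorname{cof}F$ and $\det F$.

**Related work.**

- For more general polynomial growth, the measure-valued theory of [DST1, DST2] gives convergence without a rate. Thermoelastic extensions are in [CGT, KTV].
- Miroshnikov [M] introduced a finite element version of (3) and proved its stability, leaving convergence open.
- A variant of the scheme that preserves $\det F>0$ was constructed for radial motions in [MT2].
- First-order convergence is known for Euler methods for abstract quasilinear hyperbolic equations with regular data [HP]. It is also known for a different minimization scheme for solids with higher-gradient energies [CS].

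## 2. Results

We assume throughout:

**(C)** $G:\mathbb R^{19}\to[0,\infty]$ is convex and lower semicontinuous. On some open set $O$ it is finite and $C^3$, with $D^2G>0$.

A *Lipschitz solution* is a Lipschitz map $\bar\Theta:\mathbb T\times[0,T]\to\mathbb R^3\times O$ that solves (2) and has $\bar F$ curl-free. The first two theorems also use a growth condition, modelled on those of [DST2]:

**(G)** $G\in C^1(\mathbb R^{19})$, $G(\Xi)/|\Xi|\to\infty$ as $|\Xi|\to\infty$, and for some $p\ge4$,
$$|F|^p+|G_F|+|G_Z|^{\frac p{p-1}}+|G_w|^{\frac p{p-2}}\le C(1+G).$$

The hypotheses of [MT] imply (C) with $O=\mathbb R^{19}$, and (G). Our conditions also allow
$$G=|F|^p+|Z|^{q_1}+|w|^{q_2},\qquad p\ge4,\quad 1<q_1\le p,\quad 1<q_2\le p/2,$$
with $O=\{F\ne0,\ Z\ne0,\ w\ne0\}$. They require no splitting of $G$, no uniform convexity, and no global bounds on $D^2G$ or $D^3G$.

**Theorem 1 (finite-energy data).** *Assume (C) and (G). Let $1\le s\le2$, and if $1<s<2$ assume also $G\in C^4(O)$. Let $\bar\Theta$ be a Lipschitz solution with $\sup_t\|\bar\Theta(t)\|_s<\infty$. Then there are $C,h_0>0$ such that, for all admissible data and all $h\le h_0$,*
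$$\sup_{[0,T]}\mathcal H\le C\big(\mathcal H(0)+h^s\big).$$
*The constants depend only on $G$, $T$, $s$, a compact subset of $\mathbb R^3\times O$ containing the values of $\bar\Theta$, and bounds for its Lipschitz and $H^s$ norms.*

In particular, under exactly the hypotheses of [MT], estimate (4) improves to
$$\boxed{\ \mathcal E(t)\le C\big(\mathcal E(0)+h^2\big).\ }$$

Next let $\mathcal V$ be the space of continuous piecewise polynomials of degree at most $k$, where $k\geq 1$, on a shape-regular simplicial mesh of $\mathbb T$ of size $\delta\le1$. For piecewise polynomial data, (3) is then the fully discrete scheme of [M].

**Theorem 2 (finite elements).** *Assume (C) and (G). Let $\bar\Theta\in L^\infty(0,T;H^2)$ be a Lipschitz solution with $\bar v\in L^\infty(0,T;H^{k+1})$ and $\partial_t\bar v\in L^\infty(0,T;H^k)$. Then for all admissible data and $h\le h_0$,*
$$\sup_{[0,T]}\mathcal H\le C\big(\mathcal H(0)+h^2+\delta^{2k}\big).$$
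*The constants $C,h_0$ are independent of $\delta$, and no relation between $h$ and $\delta$ is needed.*

From here on the theorems again concern $\mathcal V=L^2$.

**Theorem 3 (no growth conditions).** *Assume (C), with $G\in C^{m+2}(O)$ for an integer $m\ge3$. Let $\bar\Theta$ be a Lipschitz solution with $\sup_t\|\bar\Theta(t)\|_m<\infty$. For every $M$ there are $\varepsilon_0,h_0,C>0$ with the following property. Suppose that $h\le h_0$, that $F^0$ is curl-free, and that*
$$\|\Theta^0\|_m\le M,\qquad\|\Theta^0-\bar\Theta(0)\|_0\le\varepsilon_0.$$
*Then:*

1. *Problem (3) has a unique minimizer for every $j\le\lceil T/h\rceil$, and $\|\Theta^j\|_m\le C$.*
2. *For integers $0\le l\le m-2$,*
$$\sup_{[0,T]}\|\Theta^h-\bar\Theta\|_l\le C\big(\|\Theta^0-\bar\Theta(0)\|_l+h\big).$$
3. *If $\det\bar F>0$ on $\mathbb T\times[0,T]$, then $\det F^h\ge\frac12\min\det\bar F$ there, and each $F^h(t)$ is the gradient of a diffeomorphism of $\mathbb R^3$.*

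Theorem 3 holds on the whole given interval $[0,T]$. It covers, for example, the compressible Mooney–Rivlin energy
$$G=c_1|F|^2+c_2|Z|^2+c_3w^2-c_4\log w+\text{const},\qquad c_i>0,$$
with $G=\infty$ for $w\le0$.

**Theorem 4 (optimality).**

*(a) In the setting of Theorem 1 or Theorem 3, let $\Theta^0=\bar\Theta(0)$ and $0<\tau\le T$. If $\bar\Theta$ is not constant in time on $[0,\tau]$, then*
$$\liminf_{h\to0}h^{-1}\|\Theta^h(\tau)-\bar\Theta(\tau)\|_{L^1}>0,\qquad \liminf_{h\to0}h^{-2}\mathcal H(\tau)>0.$$

*(b) There is a $G\in C^4(\mathbb R^{19})$ satisfying (G), and (C) with $O=\mathbb R^{19}$, with the following property. For every $s\in[1,2]$ and $T>0$ there are steps $h_n\to0$ and smooth solutions $\bar\Theta_n$, bounded in $W^{1,\infty}\cap L^\infty(0,T;H^s)$, for which $\mathcal H(0)=0$ and $\mathcal H(T)\ge c\,h_n^s$ with $c>0$.*

So the exponent in Theorem 1 is sharp for every $s$.

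We use the relative entropy method of Dafermos and DiPerna [Da, Di], adapted to polyconvexity in [LT]. The new step is in Proposition 8. In [MT] the time-discretization error is bounded in absolute value and absorbed by the numerical dissipation, at a total cost $O(h)$. We keep the dissipation exactly and show that it completes a square with the leading error terms. This needs no pointwise bound on the iterates.

Theorem 3 combines the classical $H^m$ energy method (see [Ma], and [HP] for Euler schemes) with the observation that a regular solution of the discrete equations is the global minimizer.

## 3. Preliminaries

Define
$$A_\alpha(F',\Xi)=\begin{pmatrix}0&B_\alpha(F')^TD^2G(\Xi)\\ B_\alpha(F')&0\end{pmatrix},\qquad A_\alpha(\Theta)=A_\alpha(F,\Xi),\qquad \mathcal N(\Theta)=A_\alpha(\Theta)\partial_\alpha\Theta.$$
The matrix $D^2\eta(\Theta)A_\alpha(F',\Xi)$ is symmetric for every $F'$. By (1), a Lipschitz solution satisfies $\partial_t\bar\Theta=\mathcal N(\bar\Theta)$ almost everywhere. It conserves $\int\eta(\bar\Theta)$, because
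$$D\eta(\bar\Theta)\cdot\mathcal N(\bar\Theta)=\partial_\alpha\big(DG(\bar\Xi)\cdot B_\alpha(\bar F)\bar v\big).$$

Put $N=\lceil T/h\rceil$ and $\tau_j=\min(jh,T)$. The *residuals* of a sequence $U^0,\dots,U^N$ are
$$R^j=\frac{U^j-U^{j-1}}h-\mathcal N(U^j).$$
When considering a single step, we omit the index $j$ and replace the index $j-1$ by a prime.

**Lemma 5.** *Let $\mathcal K\subset\mathbb R^3\times O$ be compact. There are $c,C>0$ such that for $U,\tilde U\in\mathcal K$ and all $\Theta\in\mathbb R^{22}$:*

- *(a) $\eta(\Theta|U)\ge c\min(|\Theta-U|^2,|\Theta-U|)$;*
- *(b) $1+|\Theta|+\eta(\Theta)\le C(1+\eta(\Theta|U))$;*
- *(c) $\eta(\Theta|U)\le C(\eta(\Theta|\tilde U)+|U-\tilde U|^2)$;*
- *(d) $\eta(U|\Theta)\ge c\min(|\Theta-U|^2,1)$, if $\eta$ is differentiable at $\Theta$.*

*Proof.* Choose $r>0$ so that the closed $r$-neighbourhood of $\mathcal K$ lies in $\mathbb R^3\times O$. Taylor's formula gives (a) for $|\Theta-U|\le r$. Convexity along rays from $U$ gives it elsewhere.

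Part (b) follows from (a) and $\eta(\Theta)\le\eta(\Theta|U)+C(1+|\Theta-U|)$.

For (c), use the identity
$$\eta(\Theta|U)=\eta(\Theta|\tilde U)+\eta(\tilde U|U)+(D\eta(\tilde U)-D\eta(U))\cdot(\Theta-\tilde U).$$
The last two terms are at most $C|U-\tilde U|^2+C|U-\tilde U||\Theta-\tilde U|$. Apply (a), treating $|\Theta-\tilde U|\le1$ and $|\Theta-\tilde U|>1$ separately.

For (d), let $d=|\Theta-U|>0$, $d_0=\min(d,r)$ and $f(t)=\eta(U+t(\Theta-U)/d)$. Since $f'$ is monotone,
$$\eta(U|\Theta)=\int_0^d(f'(d)-f'(t))\,dt\ge\int_0^{d_0}(f'(d_0)-f'(t))\,dt\ge cd_0^2.\qquad\square$$

The next lemma extends the basic properties of the scheme from [DST1] to our hypotheses. The three blocks of $B_\alpha$ are polynomials of degrees $0,1,2$. Hence (G) and Young's inequality give, for all $\Xi,\Xi'$,
$$|B_\alpha(F')^TDG(\Xi)|+|B_\alpha(F')|^2\le C\big(1+G(\Xi)+G(\Xi')\big).\tag{5}$$

**Lemma 6.** *Assume (G), and let $\mathcal V$ be a closed subspace of $L^2$. If $\Theta'$ is admissible, then (3) has a unique minimizer $\Theta$, and $\Theta$ is admissible. It satisfies*
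$$\int(v-v')\cdot\varphi=-h\int DG(\Xi)\cdot B_\alpha(F')\partial_\alpha\varphi\quad\text{for all Lipschitz }\varphi\in\mathcal V,\tag{6}$$
$$\int\eta(\Theta)+\int\eta(\Theta'|\Theta)\le\int\eta(\Theta').\tag{7}$$

*Proof.* The pair $(0,\Xi')$ is a competitor with finite $J$. By superlinearity and the Dunford–Pettis theorem, a minimizing sequence is weakly precompact in $L^2\times L^1$. The constraint is weakly closed because $B_\alpha(F')\in L^2$. The functional $J$ is convex and lower semicontinuous, so a minimizer exists.

It is unique because $J$ is strictly convex in $v$, and $v$ determines $\Xi$. It is admissible by (G) and $F=F'+h\nabla v$.

Put $\Psi=hB_\alpha(F')\partial_\alpha\varphi$. By (1), $(v+t\varphi,\Xi+t\Psi)$ is a competitor. By (5), the function $g(t)=1+G(\Xi')+G(\Xi+t\Psi)$ satisfies $|\partial_t g|\le Cg$ at almost every $x$, with $C$ independent of $x$. Thus $|\partial_tg|\le Ce^Cg(0)\in L^1$ for $|t|\le1$. We may therefore differentiate under the integral, which gives (6).

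Finally, $((1-t)v,\Xi+t(\Xi'-\Xi))$ is a competitor for $0<t\le1$. The quotients
$$t^{-1}\big[G(\Xi+t(\Xi'-\Xi))-G(\Xi)\big]$$
are bounded above by $G(\Xi')-G(\Xi)\in L^1$, and decrease to $DG(\Xi)\cdot(\Xi'-\Xi)$ as $t\downarrow0$. Minimality and monotone convergence give $\int D\eta(\Theta)\cdot(\Theta'-\Theta)\ge0$. This is (7). $\square$

The following converse needs no growth condition.

**Lemma 7.** *Let $\Theta,\Theta'\in C^1(\mathbb T;\mathbb R^3\times O)$, with $F'$ curl-free, satisfy*
$$\Theta-hA_\alpha(F',\Xi)\partial_\alpha\Theta=\Theta'.\tag{8}$$
*Then $\Theta$ is the unique minimizer of (3) with $\mathcal V=L^2$. Moreover, $F$ is curl-free and (7) holds.*

*Proof.* Put $P=DG(\Xi)\in C^1$. Equation (8) says that
$$v-v'=hB_\alpha(F')^T\partial_\alpha P,\qquad \Xi-\Xi'=hB_\alpha(F')\partial_\alpha v.$$
By (1), $\Theta$ is a competitor. Also $F=F'+h\nabla v$ is curl-free.

For any competitor $(\tilde v,\tilde\Xi)$, testing the constraints with $P$ gives
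$$\int P\cdot(\tilde\Xi-\Xi)=-\int(v-v')\cdot(\tilde v-v).$$
Since $G(\tilde\Xi)\ge G(\Xi)+P\cdot(\tilde\Xi-\Xi)$, we obtain $J(\tilde v,\tilde\Xi)\ge J(v,\Xi)+\frac12\|\tilde v-v\|_0^2$.

Lastly, $\int D\eta(\Theta)\cdot(\Theta-\Theta')=h\int\partial_\alpha(P\cdot B_\alpha(F')v)=0$, which is (7) with equality. $\square$

## 4. The stability estimate

**Proposition 8.** *Assume (C) and (G), and let $\mathcal V$ be a closed subspace of $L^2$. Let $\bar\Theta$ be a Lipschitz solution with values in a compact set $\mathcal K\subset\mathbb R^3\times O$ and Lipschitz constant at most $M$. Let $U^j=(V^j,X^j):\mathbb T\to\mathcal K$, $0\le j\le N$, be Lipschitz maps with*
$$V^j\in\mathcal V,\qquad\|\nabla U^j\|_\infty\le M,\qquad\|U^j-U^{j-1}\|_\infty\le Mh.$$
*There are $C,h_0>0$, depending only on $G,\mathcal K,M,T$, such that for all admissible data and $h\le h_0$,*
$$\sup_{[0,T]}\mathcal H\le C\Big(\mathcal H(0)+h^2+\max_j\|U^j-\bar\Theta(\tau_j)\|_0^2+\Big(h\sum_{j=1}^N\|R^j\|_0\Big)^2\Big).\tag{9}$$

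*Proof.* Put $H_j=\int\eta(\Theta^j|U^j)$.

**Step 1: a discrete relative entropy inequality.** Fix $j$ and write
$$e=\Theta-U,\quad e'=\Theta'-U',\quad\rho=\eta(\Theta|U),\quad\rho'=\eta(\Theta'|U'),\quad b=D\eta(U)-D\eta(U').$$
Then $|b|\le Ch$. Expanding the definitions gives the pointwise identity
$$\rho-\rho'=\big[\eta(\Theta)-\eta(\Theta')+\eta(\Theta'|\Theta)\big]-D\eta(U)\cdot(\Theta-\Theta')-b\cdot e+\Gamma,$$
where
$$\Gamma=b\cdot(\Theta-\Theta')-\eta(\Theta'|\Theta)-\eta(U|U').$$
The square bracket has nonpositive integral by (7).

Put $P=DG(X)$, which is Lipschitz. Test (6) with $V$ and the constraint in (3) with $P$. This gives
$$-\int D\eta(U)\cdot(\Theta-\Theta')=h\int DG(\Xi)\cdot B_\alpha(F')\partial_\alpha V+\partial_\alpha P\cdot B_\alpha(F')v.$$
By (1),
$$\int P\cdot B_\alpha(F')\partial_\alpha V+\partial_\alpha P\cdot B_\alpha(F')V=0.$$
Subtracting $h$ times this identity, we obtain
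$$H_j-H_{j-1}\le\int\big(hQ-b\cdot e+\Gamma\big),\tag{10}$$
where
$$Q=(DG(\Xi)-P)\cdot B_\alpha(F')\partial_\alpha V+\partial_\alpha P\cdot B_\alpha(F')(v-V).$$
All terms are integrable by (5) and (7).

We claim that almost everywhere
$$hQ-b\cdot e+\Gamma\le Ch\big(\rho+\rho'+h^2+|R|\rho^{1/2}\big).\tag{11}$$
Choose $r\in(0,1]$ so that the closed $2r$-neighbourhood of $\mathcal K$ lies in $\mathbb R^3\times O$, and assume $Mh\le r$.

**Step 2: points where $\max(|e|,|e'|)>r$.** Here $\rho+\rho'\ge c$ by Lemma 5(a). Relative entropies are nonnegative, so $\Gamma\le Ch|\Theta-\Theta'|$. By (5), $|Q|\le C(1+\eta(\Theta)+\eta(\Theta'))$. Lemma 5(b) now gives
$$hQ-b\cdot e+\Gamma\le Ch(1+\rho+\rho')\le Ch(\rho+\rho').$$

**Step 3: points where $|e|,|e'|\le r$.** The four states $\Theta,\Theta',U,U'$ lie in the closed ball of radius $2r$ about $U$. On this ball $\eta$ has uniform $C^3$ bounds and $D^2\eta\ge cI$. Put
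$$S=D^2\eta(U),\qquad\sigma=|e|+|e'|+h.$$

Let $F_X$ be the first block of $X$. Then $|F'-F_X|\le C\sigma$, and Taylor expansion gives
$$\begin{aligned}Q&=D^2G(X)(\Xi-X)\cdot B_\alpha(F_X)\partial_\alpha V+\partial_\alpha P\cdot B_\alpha(F_X)(v-V)+O(\sigma|e|)\\&=S\mathcal N(U)\cdot e+O(\sigma|e|).\end{aligned}$$
Also
$$b=S(U-U')+O(h^2)=hS(\mathcal N(U)+R)+O(h^2).$$
Hence
$$hQ-b\cdot e\le Ch(\sigma+|R|)|e|.\tag{12}$$

To estimate $\Gamma$, put $d=\Theta-\Theta'$. We do not know that $d=O(h)$, so we use the exact formula
$$\eta(\Theta'|\Theta)=\tfrac12\hat Sd\cdot d,\qquad\hat S=2\int_0^1(1-t)D^2\eta(\Theta-td)\,dt.$$
Here $\hat S\ge cI$ and $|\hat S-S|\le C\sigma$, so $|\hat S^{-1}-S^{-1}|\le C\sigma$. Completing the square eliminates $d$:
$$b\cdot d-\tfrac12\hat Sd\cdot d\le\tfrac12\hat S^{-1}b\cdot b\le\tfrac12S^{-1}b\cdot b+Ch^2\sigma.$$
On the other hand,
$$\eta(U|U')=\tfrac12S(U-U')\cdot(U-U')+O(h^3)=\tfrac12S^{-1}b\cdot b+O(h^3).$$
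The terms $\frac12S^{-1}b\cdot b$ cancel, and therefore
$$\Gamma\le Ch^2\sigma\le Ch\sigma^2.\tag{13}$$
Since $|e|^2\le C\rho$ and $|e'|^2\le C\rho'$ at these points, (12) and (13) prove (11).

**Step 4: summation.** By (10) and (11),
$$H_j-H_{j-1}\le Ch\big(H_j+H_{j-1}+h^2+\|R^j\|_0H_j^{1/2}\big).$$
Let $H_*=\max_{j\le N}H_j$, which is finite. For small $h$, the discrete Gronwall inequality gives
$$H_*\le C\Big(H_0+h^2+H_*^{1/2}\,h\sum_j\|R^j\|_0\Big).$$
By Young's inequality,
$$H_*\le C\Big(H_0+h^2+\Big(h\sum_j\|R^j\|_0\Big)^2\Big).$$

Lemma 5(c) gives $H_0\le C(\mathcal H(0)+\|U^0-\bar\Theta(0)\|_0^2)$. For $t\in[\tau_{j-1},\tau_j]$, convexity of $\eta(\cdot|\bar\Theta(t))$ and Lemma 5(c) give
$$\mathcal H(t)\le C\sum_{i=j-1}^j\big(H_i+\|U^i-\bar\Theta(t)\|_0^2\big).$$
Since $|\bar\Theta(t)-\bar\Theta(\tau_i)|\le Mh$, estimate (9) follows. $\square$

## 5. Proofs of Theorems 1 and 2

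**Proof of Theorem 1.** We construct a map $U(x,t)$, uniformly Lipschitz and with values in a fixed compact subset of $\mathbb R^3\times O$, such that for almost every $t$
$$\|U-\bar\Theta\|_0+\|\partial_tU-\mathcal N(U)\|_0+h\|\partial_tU\|_1\le Ch^{s/2}.\tag{14}$$

*Case $s=2$.* Take $U=\bar\Theta$. The first two terms vanish. Moreover $\partial_t\bar\Theta=A_\alpha(\bar\Theta)\partial_\alpha\bar\Theta$ is bounded in $H^1$, because $A_\alpha(\bar\Theta)$ is Lipschitz.

*Case $1\le s<2$.* Let $\varepsilon=\sqrt h$. Write $f_\varepsilon=f*\phi_\varepsilon$ for spatial mollification with a smooth, even, nonnegative, compactly supported kernel. Take $U=\bar\Theta_\varepsilon$. Then $\|U-\bar\Theta\|_\infty\le C\varepsilon$, so the condition on the range holds for small $h$. Since $|1-\hat\phi(\xi)|\le C\min(1,|\xi|^2)$, we have $\|U-\bar\Theta\|_0\le C\varepsilon^s$.

Fix $\alpha$, and put $a=A_\alpha(\bar\Theta)$, $g=\partial_\alpha\bar\Theta$ and $d_zf=f(\cdot-z)-f$. For $|z|\le1$,
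$$\|d_za\|_\infty\le C|z|,\qquad\|g\|_\infty\le C,\qquad\|d_zg\|_0+\|d_z(ag)\|_0\le C|z|^{s-1}.$$
The formula $\nabla(ag)_\varepsilon=\int_{\mathbb R^3}\nabla\phi_\varepsilon(z)\,d_z(ag)\,dz$ gives $\|\partial_tU\|_1\le C\varepsilon^{s-2}$.

The commutator identity of [CET],
$$(ag)_\varepsilon-a_\varepsilon g_\varepsilon=\int_{\mathbb R^3}\phi_\varepsilon(z)\,d_za\,d_zg\,dz-(a_\varepsilon-a)(g_\varepsilon-g),$$
shows that $\|(ag)_\varepsilon-a_\varepsilon g_\varepsilon\|_0\le C\varepsilon^s$. Finally,
$$a_\varepsilon(x)-A_\alpha(U(x))=\int_{\mathbb R^3}\phi_\varepsilon(z)\big[A_\alpha(\bar\Theta(x-z))-A_\alpha(U(x))\big]dz.$$
This is $O(\varepsilon)$ uniformly. If $G\in C^4(O)$ it is $O(\varepsilon^2)$, because the linear Taylor term integrates to zero. Under our hypotheses it is thus always $O(\varepsilon^s)$. Summing over $\alpha$ gives $\|\partial_tU-\mathcal N(U)\|_0\le C\varepsilon^s$, and (14) is proved.

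*Conclusion.* Set $U^j=U(\tau_j)$. The bound on $\|U-\bar\Theta\|_0$ holds for every $t$ by continuity. If $jh\le T$, then
$$R^j=\frac1h\int_{\tau_{j-1}}^{\tau_j}\Big(\big[\partial_tU-\mathcal N(U)\big](t)+\mathcal N(U(t))-\mathcal N(U^j)\Big)dt.\tag{15}$$
Since $\|\mathcal N(U(t))-\mathcal N(U^j)\|_0\le C\|U(t)-U^j\|_1$, estimate (14) gives $\|R^j\|_0\le Ch^{s/2}$.

At most one index, $j=N$, has $jh>T$. For that index $\|R^N\|_0\le C$. Thus $h\sum_j\|R^j\|_0\le Ch^{s/2}$, and Proposition 8 completes the proof. $\square$

**Proof of Theorem 2.** Let $\Pi$ be the Scott–Zhang operator onto $\mathcal V$ [SZ]. It is linear, and for Lipschitz $f$ it satisfies
$$\|\Pi f\|_\infty\le C\|f\|_\infty,\qquad\|\nabla\Pi f\|_\infty\le C\|\nabla f\|_\infty.$$
It also satisfies
$$\|f-\Pi f\|_0\le C\delta^k\|f\|_k,\qquad\|f-\Pi f\|_1\le C\delta^k\|f\|_{k+1}.$$
The constants depend only on $k$ and the shape regularity.

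Take $U^j=(\Pi\bar v(\tau_j),\bar\Xi(\tau_j))$. The hypotheses of Proposition 8 hold uniformly in $\delta$, and $\|U^j-\bar\Theta(\tau_j)\|_0\le C\delta^k$. The matrices $A_\alpha$ do not depend on $v$. Hence the residual of $U^j$ differs from that of $\bar\Theta(\tau_j)$ by
$$\Big((\Pi-I)\frac{\bar v(\tau_j)-\bar v(\tau_{j-1})}h,\ -B_\alpha(\bar F(\tau_j))\,\partial_\alpha(\Pi-I)\bar v(\tau_j)\Big),$$
which is $O(\delta^k)$ in $L^2$. Together with the case $s=2$ above, this gives $h\sum_j\|R^j\|_0\le C(h+\delta^k)$. Now apply (9). $\square$

## 6. Proof of Theorem 3

We construct regular solutions of (8). By Lemma 7, they are the minimizers.

### 6.1 Norms and calculus inequalities

Let $K$ be the range of $\bar\Xi$ and let $\Lambda=\sup_t\|\bar\Theta(t)\|_{C^1}$. Choose $r\in(0,1]$ so that the closed $2r$-neighbourhood of $K$ lies in $O$. Using a cutoff in $\Xi$ equal to $1$ on that neighbourhood, we regard $A_\alpha$ as a globally defined $C^m$ function. For $i=1,2$ put
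$$\mathcal A_i=\{\Theta\in H^m:\ \operatorname{dist}(\Xi(x),K)\le ir\text{ for all }x,\ \ \|\Theta\|_{C^1}\le\Lambda+i\}.$$

For $Y\in\mathcal A_2$ and $l\le m$, define
$$\langle u,\tilde u\rangle_{l,Y}=\sum_{|\beta|\le l}\int D^2\eta(Y)\,\partial^\beta u\cdot\partial^\beta\tilde u.$$
There is a fixed $\lambda\ge1$ with $\lambda^{-1}\|u\|_l\le\|u\|_{l,Y}\le\lambda\|u\|_l$.

In §§6.1–6.2, constants $C$ depend only on $G,K,r,\Lambda,m$. Constants $C_\mu$ may also depend on a bound $\mu$ for $H^m$ norms.

We use the following standard Sobolev and Moser inequalities (see [Ma, Ch. 2] and [T, Ch. 13]). They hold in dimension three for $m\ge3$, with some $\theta=\theta(m)\in(0,1)$:
$$\|u\|_{C^1}\le C\|u\|_0^\theta\|u\|_m^{1-\theta},\tag{16}$$
$$\|fg\|_l\le C\|f\|_{m-1}\|g\|_l\ \ (l\le m-1),\qquad\|f(u)\|_k\le C(f,\|u\|_\infty)(1+\|u\|_k)\ \ (f\in C^k).\tag{17}$$
For commutators,
$$\|[\partial^\beta,a]\nabla u\|_0\le\begin{cases}C(\|\nabla a\|_\infty\|u\|_m+\|a\|_m\|\nabla u\|_\infty),&|\beta|\le m,\\ C\|a\|_m\|u\|_l,&|\beta|\le l\le m.\end{cases}$$

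Let $\Theta',Y\in\mathcal A_2$, let $\Xi_Y$ be the $\Xi$-component of $Y$, and put $a_\alpha=A_\alpha(F',\Xi_Y)$. Then
$$\|a\|_{C^1}\le C,\qquad\|a\|_m\le C(1+\|\Theta'\|_m+\|Y\|_m).\tag{18}$$
The matrices $D^2\eta(Y)a_\alpha$ are symmetric and bounded in $C^1$. Integration by parts and the commutator estimates therefore give
$$|\langle a_\alpha\partial_\alpha u,u\rangle_{l,Y}|\le C(1+\|a\|_m)\|u\|_l^2\qquad(u\in H^{l+1},\ l\le m),\tag{19}$$
$$|\langle a_\alpha\partial_\alpha u,u\rangle_{m,Y}|\le C\big(\|u\|_m+\|a\|_m\|\nabla u\|_\infty\big)\|u\|_m\qquad(u\in H^{m+1}).\tag{20}$$

### 6.2 One step

**Lemma 9.** *There is a constant $C_*$, depending only on $G,K,r,\Lambda,m$, with the following property. For every $\mu\ge1$ there is $h_\mu>0$ such that, if $\Theta'\in\mathcal A_1$, $\|\Theta'\|_m\le\mu$ and $h\le h_\mu$, then (8) has a solution $\Theta\in\mathcal A_2$. It satisfies*
$$\|u\|_{l,\Theta}\le(1+C_*h)\|u\|_{l,\Theta'}\quad\text{for all }u\in H^l,\ l\le m,\tag{21}$$
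$$1+\|\Theta\|_{m,\Theta}\le(1+C_*h)(1+\|\Theta'\|_{m,\Theta'}).\tag{22}$$

*Proof.* The set
$$\mathcal B=\{Y\in H^m:\ \|Y\|_m\le2\lambda^2\mu,\ \ \|Y-\Theta'\|_{C^1}\le r\}$$
is contained in $\mathcal A_2$. It is nonempty, convex, and compact in $C^1$. For $Y\in\mathcal B$ let $a_\alpha=A_\alpha(F',\Xi_Y)$, so that $\|a\|_m\le C_\mu$. We first solve the linear problem
$$u-ha_\alpha\partial_\alpha u=\Theta'.\tag{23}$$

For $\nu>0$, the operator $L_\nu=I-\nu\Delta-ha_\alpha\partial_\alpha:H^{m+2}\to H^m$ is a compact perturbation of an isomorphism. Integration by parts and Young's inequality give $\langle-\Delta u,u\rangle_{m,Y}\ge-C\|u\|_m^2$. Together with (19), this yields
$$\langle L_\nu u,u\rangle_{m,Y}\ge\tfrac12\|u\|_{m,Y}^2$$
for small $\nu$ and $h\le h_\mu$. By the Fredholm alternative, $L_\nu$ is invertible. The function $u_\nu=L_\nu^{-1}\Theta'$ satisfies $\|u_\nu\|_m\le2\lambda^2\mu$. Using (20) in place of (19), we also get
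$$(1-C\nu-Ch)\|u_\nu\|_{m,Y}\le\|\Theta'\|_{m,Y}+Ch\|a\|_m\|\nabla u_\nu\|_\infty.$$

As $\nu\to0$, a subsequence converges weakly in $H^m$ and strongly in $C^1$. The limit $u$ solves (23), with $\|u\|_m\le2\lambda^2\mu$ and
$$(1-Ch)\|u\|_{m,Y}\le\|\Theta'\|_{m,Y}+Ch\|a\|_m\|\nabla u\|_\infty.\tag{24}$$
By (19) with $l=0$, the solution of (23) is unique in $H^1$.

Equation (23) gives $\|u-\Theta'\|_0\le C_\mu h$. By (16), $\|u-\Theta'\|_{C^1}\le C_\mu h^\theta\le r$ after decreasing $h_\mu$. So $Y\mapsto u$ maps $\mathcal B$ into itself. This map is continuous in $C^1$, by compactness of $\mathcal B$ and uniqueness for (23). Schauder's theorem gives a fixed point $\Theta$, which solves (8).

Since $\Theta\in\mathcal A_2$, equation (8) gives $\|\Theta-\Theta'\|_\infty\le Ch$ with $C$ independent of $\mu$. This proves (21).

Now take $u=Y=\Theta$ in (24). Using (18), (21) and $\|\nabla\Theta\|_\infty\le\Lambda+2$, we find
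$$(1-Ch)\|\Theta\|_{m,\Theta}\le(1+Ch)\|\Theta'\|_{m,\Theta'}+Ch(1+\|\Theta'\|_m+\|\Theta\|_m).$$
For small $h$ this implies (22), with $C_*$ independent of $\mu$. $\square$

### 6.3 Iteration up to time $T$

From now on, constants may also depend on $T$ and $\sup_t\|\bar\Theta(t)\|_m$. Put $U^j=\bar\Theta(\tau_j)$.

By (17) and the mean value formula, composition with $A_\alpha$ is Lipschitz in the $H^l$ norm, for $l\le m-1$, on bounded subsets of $H^m$. Also $\partial_t\bar\Theta=\mathcal N(\bar\Theta)$ is bounded in $H^{m-1}$. Hence $t\mapsto\bar\Theta(t)$ is Lipschitz into $H^{m-1}$, and $t\mapsto\mathcal N(\bar\Theta(t))$ is Lipschitz into $H^{m-2}$.

Formula (15) now gives $\|R^j\|_{m-2}\le Ch$ when $jh\le T$. In any case $\|R^N\|_{m-2}\le C$. Therefore
$$h\sum_{j=1}^N\|R^j\|_{m-2}\le Ch.\tag{25}$$

Fix $\mu=\lambda e^{C_*(T+1)}(1+\lambda M)$. We show by induction that, for small $\varepsilon_0$ and $h_0$, there are successive solutions of (8) with
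$$\Theta^j\in\mathcal A_1,\qquad1+\|\Theta^j\|_{m,\Theta^j}\le(1+C_*h)^j(1+\lambda M),\qquad0\le j\le N.\tag{26}$$
The second condition implies $\|\Theta^j\|_m\le\mu$. For $j=0$, (26) follows from (16) if $\varepsilon_0$ is small.

Suppose that (26) holds for $j<n$, where $n\le N$. Lemma 9 provides $\Theta^n\in\mathcal A_2$ satisfying the second condition. It remains to show that $\Theta^n\in\mathcal A_1$.

Put $e^j=\Theta^j-U^j$ and $a^j_\alpha=A_\alpha(F^{j-1},\Xi^j)$. For $1\le j\le n$,
$$e^j-ha^j_\alpha\partial_\alpha e^j=e^{j-1}+h\big(a^j_\alpha-A_\alpha(U^j)\big)\partial_\alpha U^j-hR^j.$$
For $l\le m-2$, the Lipschitz property above and (17) give
$$\big\|\big(a^j_\alpha-A_\alpha(U^j)\big)\partial_\alpha U^j\big\|_l\le C_\mu\big(\|e^j\|_l+\|e^{j-1}\|_l+h\big).$$
Pair the error equation with $e^j$ in $\langle\cdot,\cdot\rangle_{l,\Theta^j}$. By (19) and (21),
$$(1-C_\mu h)\|e^j\|_{l,\Theta^j}\le(1+C_\mu h)\|e^{j-1}\|_{l,\Theta^{j-1}}+C_\mu h\big(h+\|R^j\|_l\big).$$
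The discrete Gronwall inequality and (25) yield
$$\|e^n\|_l\le C_\mu(\|e^0\|_l+h),\tag{27}$$
with $C_\mu$ independent of $n$. Taking $l=0$ and applying (16), we get
$$\|e^n\|_{C^1}\le C_\mu(\varepsilon_0+h)^\theta\le r,$$
provided $\varepsilon_0$ and $h_0$ are small. This smallness condition is independent of $n$. Thus $\Theta^n\in\mathcal A_1$, and the induction closes.

Lemma 7 now gives assertion 1. Assertion 2 follows from (27) and the Lipschitz continuity of $\bar\Theta$ into $H^{m-1}$.

For assertion 3, assertions 1 and 2 together with (16) give
$$\sup_t\|\Theta^h-\bar\Theta\|_{C^1}\le C(\varepsilon_0+h)^\theta.$$
After decreasing $\varepsilon_0$ and $h_0$, this gives the lower bound on $\det F^h$. The periodic curl-free field $F^h(t)$ equals $\nabla y$ for some $y\in C^2(\mathbb R^3;\mathbb R^3)$, and $(\nabla y)^{-1}$ is bounded. Hadamard's global inverse function theorem states that a $C^1$ map of $\mathbb R^3$ whose derivative has a uniformly bounded inverse is a diffeomorphism. This completes the proof. $\square$

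## 7. Proof of Theorem 4

**(a)** We show that the scheme loses at least $ch$ of the energy, which the exact solution conserves.

Choose $t_*\in(0,\tau]$ with $\bar\Theta(t_*)\ne\bar\Theta(0)$, and let $n=\lfloor t_*/h\rfloor$. Inequality (7) holds in both settings, by Lemmas 6 and 7. The state $\Theta^h(\tau)$ is a convex combination of iterates with index at least $n$, so $\int\eta(\Theta^h(\tau))\le\int\eta(\Theta^n)$. Also $\int\eta(\bar\Theta(\tau))=\int\eta(\Theta^0)$. By (7) and convexity,
$$\begin{aligned}\sum_{j=1}^n\int\eta(\Theta^{j-1}|\Theta^j)&\le\int\eta(\bar\Theta(\tau))-\eta(\Theta^h(\tau))\\&\le\|D\eta(\bar\Theta(\tau))\|_\infty\|\Theta^h(\tau)-\bar\Theta(\tau)\|_{L^1}.\end{aligned}\tag{28}$$

Choose $\chi\in C_c^\infty(\mathbb R^3\times O;\mathbb R^{22})$ equal to the identity on the range of $\bar\Theta$, and extend it by zero. Then, pointwise,
$$|\chi(\Theta^j)-\chi(\Theta^{j-1})|^2\le C\,\eta(\Theta^{j-1}|\Theta^j).$$
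Indeed, the left side is at most $C\min(|\Theta^j-\Theta^{j-1}|^2,1)$, and it vanishes unless one of the two states lies in $\operatorname{supp}\chi$. In that case Lemma 5(a) or 5(d) applies with $\mathcal K=\operatorname{supp}\chi$.

By (28) and the Cauchy–Schwarz inequality,
$$C\|\Theta^h(\tau)-\bar\Theta(\tau)\|_{L^1}\ge\sum_{j=1}^n\|\chi(\Theta^j)-\chi(\Theta^{j-1})\|_0^2\ge\frac h{t_*}\|\chi(\Theta^n)-\chi(\Theta^0)\|_0^2.$$

Lemma 5(a) gives
$$\|\Theta^h-\bar\Theta\|_{L^1}\le C(\mathcal H^{1/2}+\mathcal H).\tag{29}$$
Hence Theorem 1 or Theorem 3 shows that $\Theta^n\to\bar\Theta(t_*)$ in $L^1$ as $h\to0$. Since $\chi$ is bounded and Lipschitz,
$$\|\chi(\Theta^n)-\chi(\Theta^0)\|_0\to\|\bar\Theta(t_*)-\bar\Theta(0)\|_0>0.$$
This proves the first lower bound. The second follows from (29).

**(b)** Take
$$G(\Xi)=\tfrac14|\Xi|^2+(|F|^2-9)_+^5.$$
It is $C^4$ and uniformly convex, and satisfies (G) with $p=10$. For $|F|<3$ we have $D^2G=\frac12I$.

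Let $\mathbf e_i$ be the standard basis of $\mathbb R^3$, and put $E=(\mathbf e_2\otimes\mathbf e_1,-\mathbf e_1\otimes\mathbf e_2,0)\in\mathbb R^{19}$. For a scalar function $u(x_1)$ with $|u|\le1$, consider the shear state
$$\Theta[u]=\big(u\mathbf e_2,\ \Phi(I+u\,\mathbf e_2\otimes\mathbf e_1)\big)=\big(u\mathbf e_2,\ \Phi(I)+uE\big).$$
At every such shear $F$ we have $B_1(F)\mathbf e_2=E$. We also have $B_1(F)^TE=2\mathbf e_2$, as one sees by differentiating
$$E\cdot\Phi(F)=F_{21}+F_{21}F_{33}-F_{23}F_{31}$$
with respect to the first column of $F$. Hence, on shear states, (2) and (8) reduce to
$$\partial_tu=\partial_1u,\qquad u^j-h\,\partial_1u^j=u^{j-1}.$$

Let $\kappa=2\pi n$, $h=h_n=T/n^2$ and $\bar u=\kappa^{-s}\cos\kappa(x_1+t)$. The solutions $\bar\Theta_n=\Theta[\bar u]$ are bounded in $W^{1,\infty}\cap L^\infty(0,T;H^s)$, since $s\ge1$. By Lemma 7, the iterates with exact initial data are $\Theta[u^j]$, where
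$$u^j=\kappa^{-s}\operatorname{Re}\big[(1-\mathrm ih\kappa)^{-j}e^{\mathrm i\kappa x_1}\big].$$
At $j=n^2$, that is, at time $T$, the amplitude has been multiplied by
$$\big(1+4\pi^2T^2/n^2\big)^{-n^2/2}\longrightarrow e^{-2\pi^2T^2}<1.$$
The exact solution keeps its amplitude. Therefore, for large $n$,
$$\mathcal H(T)\ge\tfrac12\|u^{n^2}-\bar u(T)\|_0^2\ge c\kappa^{-2s}=c'h_n^s.\qquad\square$$
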